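\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\calo}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gm}{\mathfrak m}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

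\begin{center}
{\Large\bf Douady spaces of trianalytic subvarieties\\[2mm] of hyperk\"ahler manifolds.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Let $X$ be a compact trianalytic subvariety of a hyperk\"ahler manifold $M$. We describe the Douady space of $M$ near $X$, nilpotents included, together with its universal family. The Douady space is a {\bf quaternionic cone}, and the family is normalized by a product. Conversely, every rational quaternionic cone occurs, up to a smooth factor. For smooth $X$, the cone is cut out by quadrics given by the curvature of $M$. We construct a trianalytic K3 surface in a manifold of $K3^{[14]}$ type whose Douady space has two branches. This disproves a smoothness statement of Kaledin and Verbitsky.
\end{quote}

\tableofcontents

\section{Introduction.}

\subsection{An overview}

A closed subset $X$ of a hyperk\"ahler manifold $M$ is {\bf trianalytic} if it is complex analytic for each of the induced complex structures. Fix one of these, $I$. We take $X$ compact and reduced, and write $D(X)$ for the germ at $[X]$ of the Douady space of $(M,I)$. This germ may have nilpotents.

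For compact $M$, Verbitsky's theorem \cite[Theorem 1.1]{V1} states that the deformations of $X$ are trianalytic and isometrically isomorphic to $X$. The same paper puts a singular hyperk\"ahler structure on the Douady variety. Verbitsky later proved that hyperk\"ahler varieties have homogeneous singularities and smooth normalizations \cite{V2}. The strongest statement in the literature is due to Kaledin and Verbitsky \cite[3.3]{KV}: the Douady space is a smooth hyperk\"ahler manifold. We show that this statement is false, and find the class of singularities which has to replace it.

Let $W$ be a quaternionic vector space, viewed as a complex space with an antilinear map $j$, $j^2=-1$. For $\phi\in\C[W]$, put $\phi^j(w)=\overline{\phi(jw)}$. A polynomial or an ideal is {\bf real} if it is invariant under this operation.

\begin{definition}
A {\bf quaternionic cone} is a closed subscheme of $W$ with ideal $\gq_1\cap\dots\cap\gq_r$, where $\gq_k$ is generated by a proper homogeneous real ideal of finite colength in $\C[W/P_k]$, for some quaternionic subspace $P_k\subset W$. A cone in $\HH^m$ is {\bf rational} if the $P_k$ and $\gq_k$ can be defined over $\Q(\sqrt{-1})$.
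\end{definition}

Let $f:\tilde X\to M$ be the normalization of $X$. It is an immersion of a hyperk\"ahler manifold. Let $N$ be its normal bundle. Then $W=H^0(\tilde X,N)$ is a quaternionic vector space, and the curvature $R$ of $M$ defines a quadratic map
\[
Q:\;W\longrightarrow\Lambda^{0,1}(\tilde X,N),\qquad Q(w)=R(w,\cdot)\,w .
\]
We write $\Exp$ for the holomorphic exponential map of the K\"ahler metric (Subsection \ref{ss:exp}). Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a hyperk\"ahler manifold, not necessarily compact or complete, and $X\subset M$ a compact trianalytic subvariety.
\begin{description}
\item[(i)] $D(X)$ is canonically isomorphic to the germ at $0$ of a quaternionic cone $C\subset W$, contained in the scheme $\{Q=0\}$.
\item[(ii)] The formula $F_w(x)=\Exp_{f(x)}w(x)$ defines a holomorphic map $\tilde X\times(C,0)\to M$. The universal family is its scheme-theoretic image in $M\times(C,0)$. The fibers are reduced and trianalytic, and the maps $F_w$ are their normalizations. Each $F_w$ is a triholomorphic isometric immersion.
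\item[(iii)] If $X$ is smooth, then $C=\{Q=0\}$ as a scheme, and the universal family is $X\times(C,0)$. The ideal of $C$ is generated by linearly independent real quadrics $\mu_k$ satisfying $\sum\mu_k^2=0$.
\end{description}
\end{theorem}

Thus a holomorphic normal field $w$ on a trianalytic submanifold comes from a deformation if and only if $Q(w)$ vanishes pointwise. The relation in (iii) also shows that, for smooth $X$, the germ $D(X)$ is a complete intersection only when it is smooth.

\medskip
{\bf Caution.} The normalization cannot be dropped from (ii). The deformations of a singular $X$ need not be isomorphic to $X$, even if $X$ is irreducible and $M$ is compact (Example \ref{nodal}). For singular subvarieties, \cite[Theorem 1.1 (i)]{V1} has to be read as a statement about normalizations (Corollary \ref{global}).
\medskip

Part (i) is sharp, by the following converse.

\begin{theorem}\label{converse}
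For every rational quaternionic cone $C$ there is a connected trianalytic subvariety $X$ of a compact hyperk\"ahler torus such that $D(X)\cong(C\times\C^n,0)$ for some $n$.
\end{theorem}

Up to smooth factors and the rationality condition, this classifies the germs $D(X)$. It is an analogue of Vakil's Murphy's law \cite{Va}. For instance, the algebras $\C[x,y]/(x,y)^k$ and $\C[x,y]/(xy,x^k,y^k)$ occur for all $k$. So $D(X)$ can be everywhere non-reduced, and can require equations of arbitrarily high degree.

These examples have $X$ reducible and $M$ flat. Smoothness fails also when $X$ is a submanifold and both $X$ and $M$ are simple.

\begin{theorem}\label{k3}
There is a compact hyperk\"ahler manifold $M$ of $K3^{[14]}$ type and a smooth trianalytic K3 surface $X\subset M$ such that $D(X)$ is the reduced union of two linear subspaces $\C^4\subset\C^6$ meeting along a plane.
\end{theorem}

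In \cite{KV}, the vanishing of obstructions is deduced from the splitting of the normal exact sequence. The splitting keeps the complex structure of $\tilde X$ constant, but it does not make $Q$ vanish.

Theorem \ref{main} (iii) is a counterpart of Verbitsky's quadraticity theorem for hyperholomorphic bundles \cite[Theorem 6.2]{V3}; see \cite{Bo} for an obstructed bundle. Our proof combines Kapranov's expansion of $\db$ in normal coordinates \cite{Ka} with the $J$-twisted Dolbeault operator of \cite{V3}. We show that all higher terms of the expansion lie in the ideal of the quadratic one. Every deformation then becomes, in normal coordinates, a translation of the branches of $X$, and flatness becomes a question about affine subspaces.

Two questions are left open. We do not determine which irrational cones occur. We also do not determine which quadratic cones occur for smooth $X$; in particular, we have no non-reduced example with $X$ smooth.

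\subsection{Contents}

\begin{itemize}
\item Section \ref{s:basic} fixes notation and gives a criterion for a scheme to be a quaternionic cone.
\item Section \ref{s:eq} studies the equation satisfied by deformations of a triholomorphic immersion.
\item Section \ref{s:douady} contains the proof of Theorem \ref{main}.
\item Section \ref{s:tori} deals with flat manifolds and proves Theorem \ref{converse}.
\item Section \ref{s:k3} proves Theorem \ref{k3}, using moduli of equivariant complexes on an abelian surface. It does not depend on Section \ref{s:tori}.
\end{itemize}

\section{Basic definitions and results.}\label{s:basic}

\subsection{Hyperk\"ahler manifolds}

Let $(M,I,J,K)$ be a hyperk\"ahler manifold. The word ``holomorphic'' refers to $I$. A map is {\bf triholomorphic} if it is holomorphic for $I$, $J$ and $K$. The metric is K\"ahler--Einstein, hence real analytic.

Put $E=T^{1,0}M$, and let $\Omega$ be the holomorphic symplectic form. The complexification of $J$ maps $E$ to $\bar E$, and $je:=J\bar e$ is the quaternionic structure of $E$. The tensor
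\[
\rho(a,b,c,d)=\Omega\big(R(a,Jb)c,d\big),\qquad a,b,c,d\in E,
\]
is totally symmetric. Indeed, it is symmetric in $a,c$ by the Bianchi identity, in $c,d$ because $\Omega$ is parallel, and in $a,b$ because $R$ is $J$-invariant. Its iterated $(1,0)$-derivatives $\nabla^k\rho$ are totally symmetric too. This follows from the second Bianchi identity, since $(1,0)$-derivatives commute.

\begin{theorem}[\cite{V2}]
The normalization $\tilde X$ of a trianalytic subvariety $X\subset M$ is a hyperk\"ahler manifold, and $\tilde X\to M$ is a triholomorphic isometric immersion.
\end{theorem}

\subsection{Triholomorphic immersions}

Up to the end of Section \ref{s:douady}, $f:Y\to M$ is a triholomorphic isometric immersion of a compact hyperk\"ahler manifold, possibly disconnected. Put $E_Y=T^{1,0}Y$. For a local unitary frame $e_k$ of $E_Y$, the tensor
\[
\varpi=\sum e_k\otimes je_k
\]
is parallel and independent of the frame. Passing to the frame $je_k$ shows that $\varpi$ is skew. Note that $\bar e_k=-Jje_k$.

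\begin{lemma}\label{basic}\leavevmode
\begin{description}
\item[(i)] Holomorphic sections of $f^*E$ are parallel, and so is $df$. Hence the orthogonal decomposition $f^*E=E_Y\oplus N$ is parallel, and $j$ acts on $H^0(E_Y)$ and $H^0(N)$.
\item[(ii)] Let $\beta$ be a smooth section of $f^*E$, and define a $(0,1)$-form $\alpha$ by $\alpha(Jb)=\nabla_b\beta$, $b\in E_Y$. If $\db\alpha=0$, then $\alpha=0$.
\item[(iii)] A holomorphic map $g:Y\to M$ homotopic to $f$ is a triholomorphic isometric immersion.
\end{description}
\end{lemma}

\begin{proof}
(i) Since $R(a,Jb)$ is symmetric and $\varpi$ is skew, $\sum R(e_k,\bar e_k)=0$. The same holds for the curvature of $Y$. Apply Bochner's formula to $f^*E$ and to $\Hom(E_Y,f^*E)$.

(ii) Contract $\db\alpha(Ja,Jb)=\nabla^2_{Ja,b}\beta-\nabla^2_{Jb,a}\beta$ with $\varpi$. This gives $\sum\nabla^2_{\bar e_k,e_k}\beta=0$. Integrating by parts, we get $\nabla^{1,0}\beta=0$.

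(iii) For each induced complex structure $L$, the energy of a map is bounded below by a homotopy invariant, with equality exactly for $L$-holomorphic maps (Lichnerowicz). The map $f$ attains all these bounds, so they coincide. Hence $g$ attains them all and is triholomorphic. The holomorphic forms $g^*\Omega$ and $f^*\Omega$ are cohomologous, hence equal. Since $\Omega$ and $J$ determine the metric, $g$ is isometric.
\end{proof}

\subsection{A criterion for quaternionic cones}

\begin{lemma}\label{criterion}
Let $C\subset W$ be a non-empty subscheme with homogeneous ideal $\ga$. Assume that for every point $c\in C$ the germ $(C,c)$ is invariant under the maps
\begin{equation}\label{dil}
w\mapsto c+\lambda(w-c),\qquad\lambda\in\C^*\cup\{j\}.
\end{equation}
Then $C$ is a quaternionic cone.
\end{lemma}

\begin{proof}
Let $P$ be an associated subvariety of $C$; it contains $0$. For general $c\in P$, the ideal $\ga_P=\C[W]\cap\ga\calo_{W,c}$ is the intersection of the primary components whose varieties contain $P$. So it is independent of $c$, and invariant under \eqref{dil} for all general $c\in P$. The same invariance holds for $P$, the smallest associated variety of $\ga_P$.

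Composing dilations with different centers, we find that $\ga_P$ and $P$ are invariant under translations by the linear span of $P$. They are therefore invariant under \eqref{dil} with $c=0$. Thus $P$ is a quaternionic subspace, and $\ga_P$ is generated by a homogeneous real ideal of $\C[W/P]$. Finally, $\ga=\bigcap_P(\ga_P+I(P)^n)$ for large $n$.
\end{proof}

\section{The deformation equation.}\label{s:eq}

\subsection{The holomorphic exponential map}\label{ss:exp}

This subsection derives the formulas of \cite{Ka} in the form that we need. Let $\kappa(z,\bar z)$ be a local K\"ahler potential, extended holomorphically in both arguments. For $z$ close to $p$, define $\Log_p z\in E_p$ by
\[
(\Log_pz)^a=g^{a\bar b}(p)\big(\kappa_{\bar b}(z,\bar p)-\kappa_{\bar b}(p,\bar p)\big).
\]
This is independent of the potential and of the coordinates. The map $\Log_p$ is a holomorphic chart at $p$, which we call {\bf normal coordinates}. Its inverse is $\Exp_p$. In normal coordinates, $\kappa_{\bar b}(z,0)$ is affine in $z$. So, treating $q$ and $\bar q$ as independent variables, we have
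\begin{equation}\label{normal}
\Gamma^a_{bc}(q,\bar q)\big|_{\bar q=0}=0,\qquad \Exp_q(v)\big|_{\bar q=0}=q+v .
\end{equation}

Fix $z$, and consider the vector field $v(p)=\Log_pz$. By its definition, $\nabla_av=-a$ for $a\in E$. Since $v(p)$ determines $z$, we can write
\[
\db v=-\Theta(v),\qquad \Theta=\sum_{n\geq1}\Theta_n,\qquad\Theta_n\in\Lambda^{0,1}\big(M,\Hom(S^nE,E)\big).
\]
By the chain rule, for a small section $s$ of $f^*E$, the map $x\mapsto\Exp_{f(x)}s(x)$ is holomorphic if and only if
\begin{equation}\label{MC}
\db s+\Theta(s)=0\quad\text{on }Y.
\end{equation}

Let $d_v\Theta$ denote the derivative of $\Theta$ along the fiber of $E$ at $v$. The Ricci identity for $v$ reads $R(a,\cdot)v=d_v\Theta(a)-(\nabla_a\Theta)(v)$. Putting $a=v$ and comparing degrees, we get
\begin{equation}\label{theta}
\Theta_1=0,\qquad\Theta_n(v)=\frac1{n!}\,(\nabla^{n-2}_{v,\dots,v}R)(v,\cdot)\,v\quad(n\geq2).
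\end{equation}
The identity $\db^2v=0$ gives, for $\xi,\xi'\in\bar E$,
\begin{equation}\label{bianchi}
(\db\Theta)(v)(\xi,\xi')=d_v\Theta\big(\Theta(v)\xi\big)\xi'-d_v\Theta\big(\Theta(v)\xi'\big)\xi .
\end{equation}

\subsection{The higher terms}

Put $\widehat W=H^0(Y,f^*E)=H^0(E_Y)\oplus W$, where $W=H^0(N)$. For $w\in\widehat W$, we regard $\Theta_n(w)$ as a form on $Y$, and set $Q(w)=2\Theta_2(w)=R(w,\cdot)w$. Let $\ga\subset\C[\widehat W]$ be the ideal generated by the scalar components of $Q$, and $\ga_n$ its part of degree $n$.

\begin{proposition}\label{higher}\leavevmode
\begin{description}
\item[(i)] The form $Q(w)$ takes values in $N$, depends only on the normal component of $w$, and satisfies $\db^*Q(w)=0$.
\item[(ii)] For all $n\geq2$, the polynomial $w\mapsto\Theta_n(w)$ lies in $\ga_n\otimes\Lambda^{0,1}(Y,f^*E)$.
\end{description}
\end{proposition}

\begin{proof}
(i) Since $w$ is parallel, $\rho(a,b,w,\cdot)=0$ for $a,b\in E_Y$. The first two assertions follow from the symmetry of $\rho$. Up to a constant, $\Omega(\db^*Q(w),d)$ equals $\sum\nabla\rho(e_k,w,je_k,w,d)$. This vanishes because $\nabla\rho$ is symmetric and $\varpi$ is skew.

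(ii) We use induction, the case $n=2$ being the definition of $\ga$. For $n\geq3$, define a section $\beta_n(w)$ of $f^*E$ by
\[
\Omega(\beta_n(w),d)=\frac1{n!}\,\nabla^{n-3}\rho\,(w,\dots,w,d).
\]
Since $w$ is parallel and $\nabla^{n-2}\rho$ is symmetric, \eqref{theta} gives
\[
\Theta_n(w)(Jb)=\nabla_b\big(\beta_n(w)\big),\qquad b\in E_Y.
\]
By \eqref{bianchi}, $\db(\Theta_n(w))$ is a sum of terms each of which is linear in some $\Theta_l(w)$ with $2\leq l<n$. By induction, its coefficients lie in $\ga_n$. Let $\chi$ be a linear functional on $S^n\widehat W^*$ which vanishes on $\ga_n$. Then $\chi(\Theta_n)$ is $\db$-closed. Lemma \ref{basic} (ii), applied to $\beta=\chi(\beta_n)$, gives $\chi(\Theta_n)=0$.
\end{proof}

\subsection{A relation between the quadrics}

\begin{proposition}\label{squares}
The space $\ga_2$ has a basis of real quadrics $\mu_k$ with $\sum\mu_k^2=0$.
\end{proposition}

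\begin{proof}
Regard $Q(w)$ as the homomorphism $E_Y\to f^*E$, $b\mapsto R(w,Jb)w$. On such homomorphisms, consider the antilinear involution $\alpha^*=j\alpha j^{-1}$ and the symmetric bilinear form
\[
\langle\alpha,\alpha'\rangle=\int_Y\sum_k\Omega(\alpha e_k,\alpha' je_k).
\]
Rescaling $\Omega$, we have $\langle\alpha,\alpha^*\rangle=\|\alpha\|^2$. As $R$ is real and $J$-invariant, $Q(jw)=Q(w)^*$. So the span of the values of $Q$ has an orthonormal basis $\alpha_k=\alpha_k^*$. Write $Q=\sum\mu_k\alpha_k$. The $\mu_k$ form a real basis of $\ga_2$, and $\sum\mu_k^2=\langle Q,Q\rangle$.

Now pair the cubic part of \eqref{bianchi} with $w$, using $\Omega$ and the symmetry of $\rho$. We obtain
\[
\db\,\Omega\big(\Theta_3(w),w\big)(Ja,Jb)=-\Omega\big(Q(w)a,Q(w)b\big).
\]
Contract with the parallel tensor $\varpi$ and integrate over $Y$. The left side gives zero, so $\langle Q,Q\rangle=0$.
\end{proof}

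\section{The Douady space of a trianalytic subvariety.}\label{s:douady}

\subsection{Deformations of the immersion}

Let $C_f=\{Q=0\}\subset W$. By Proposition \ref{higher} (i), the ideal $\ga$ defines the scheme $\widehat C_f=H^0(E_Y)\times C_f$. Let $\mathcal H$ be the connected component of $f$ in the complex space of holomorphic maps $Y\to M$ \cite{Do}. The letter $A$ denotes a local Artinian $\C$-algebra, and $A$-points are supported at the base point. For $w\in\widehat W\otimes\gm_A$, put $F_w=\Exp_f w$.

\begin{proposition}\label{maps}\leavevmode
\begin{description}
\item[(i)] The assignment $w\mapsto F_w$ identifies $C_f(A)$ with the set of isomorphism classes of deformations $f_A:Y_A\to M$ of $f$ over $A$, where the source is allowed to vary.
\item[(ii)] Let $w\in\widehat C_f(A)$ and $y\in Y$. In normal coordinates at $y$ and $f(y)$,
\begin{equation}\label{transl}
F_w(x)=df_y(x)+w(y).
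\end{equation}
\item[(iii)] The assignment $w\mapsto F_w$ is an isomorphism of germs $(\widehat C_f,0)\to(\mathcal H,f)$.
\end{description}
\end{proposition}

\begin{proof}
By \eqref{MC} and Proposition \ref{higher} (ii), $F_w$ is holomorphic for $w\in\widehat C_f(A)$. We prove (i) by induction on the length of $A$. At the same time we prove that $\widehat C_f(A)\to\mathcal H(A)$ is bijective.

Let $A'\to A$ be a surjection with kernel $\C\epsilon$. Take a point $w$ of the cone over $A$, and any lift $w'$ with coefficients in $\gm_{A'}$. Then $Q(w')=2\epsilon\alpha$, with $\alpha$ in the span of the values of $Q$. For $n\geq3$ we have $\Theta_n(w')=0$, by Proposition \ref{higher} (ii) and because $\gm_{A'}\epsilon=0$. Hence $\db F_{w'}=\epsilon\alpha$. So the obstruction to lifting $F_w$ with fixed source is $[\alpha]\in H^1(f^*E)$, and the obstruction with varying source is its image in $H^1(N)$ \cite[3.4]{Se}.

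The form $\alpha$ is $N$-valued and $\db^*$-closed. So either obstruction vanishes exactly when $\alpha=0$, that is, when $w'$ lies on the cone. In this case the lifts of $F_w$ form a torsor under $\widehat W$ (fixed source) or $W$ (varying source). The lifts $w'$ form a torsor under the same space, and $w'\mapsto F_{w'}$ is equivariant. This completes the induction.

For (ii), expand in $x,\bar x$ and put $\bar x=0$. Since $df$ and $w$ are parallel, \eqref{normal} shows that $f$ is linear and $w|_{\bar x=0}=w(y)$. The map $F_w$ is holomorphic, so it equals its restriction to $\bar x=0$. Now \eqref{normal} gives \eqref{transl}.

For (iii), the right side of \eqref{transl} defines a holomorphic map near $(y,0)\in Y\times\widehat C_f$. These local maps agree to all orders along $Y\times0$, so they glue in a neighborhood of $Y\times 0$. The resulting morphism of germs is bijective on Artinian points, hence an isomorphism.
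\end{proof}

\subsection{Subvarieties and their normalizations}

From now on, $f:Y=\tilde X\to M$ is the normalization of $X$. For a deformation $f_A$ of $f$, put
\[
\mathcal K(f_A)=\operatorname{coker}\big(\calo_M\otimes A\longrightarrow f_{A*}\calo_{Y_A}\big).
\]

\begin{proposition}\label{image}
Taking the scheme-theoretic image gives a bijection from the classes of deformations $f_A$ with $\mathcal K(f_A)$ flat over $A$ to the flat deformations of $X$ in $M$ over $A$.
\end{proposition}

\begin{proof}
Suppose that $\mathcal K(f_A)$ is flat. Then the image of $\calo_M\otimes A$ in the flat module $f_{A*}\calo_{Y_A}$ is flat, and it reduces to $\calo_X$ modulo $\gm_A$.

Conversely, let $X_A$ be a flat deformation of $X$. By \eqref{transl} with $w=0$, the branches of $X$ at any point are quaternionic subspaces in normal coordinates. So each branch $B$ meets the others in complex codimension at least $2$. Choose coordinates $(x,z)$ with $B=\{z=0\}$. Along $B\smallsetminus\operatorname{Sing}X$, the space $X_A$ is a graph $z=\psi(x)$, where $\psi$ is holomorphic with coefficients in $\gm_A$. By Hartogs' theorem, $\psi$ extends to $B$.

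The extended graphs glue to a deformation $f_A$ of $f$. It factors through $X_A$, since it does so on a dense open set. The map $\calo_{X_A}\to f_{A*}\calo_{Y_A}$ has flat target and is injective modulo $\gm_A$. Hence it is injective with flat cokernel. The two constructions are mutually inverse, by uniqueness of the extension.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

By Lemma \ref{basic} (iii), every $g\in\mathcal H$ is a triholomorphic isometric immersion. So the cokernel $\mathcal K$ is defined for the universal map over $\mathcal H$. It commutes with base change and has proper support. By Frisch's theorem \cite{Fr}, there is a bijective immersion $\mathcal H^\flat\to\mathcal H$ through which a morphism factors if and only if the pullback of $\mathcal K$ is flat.

\medskip
{\bf Step 1.} {\it For each $g\in\mathcal H$, the germ $(\mathcal H^\flat,g)\subset(\widehat C_g,0)$ is defined by a homogeneous real ideal.}

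Let $w\in\widehat C_g(A)$ and $p\in M$. For $y\in g^{-1}(p)$, let $L_y\subset E_p$ be the image of $dg_y$. By \eqref{transl}, the stalk of $\mathcal K(F_w)$ at $p$ is the cokernel of
\begin{equation}\label{model}
\calo_{E_p,0}\otimes A\longrightarrow\bigoplus_{y\in g^{-1}(p)}\calo_{L_y,0}\otimes A,\qquad
\phi\longmapsto\big(\phi(l+w(y))\big)_y .
\end{equation}
The subspaces $L_y$ are preserved by $\C^*$ and by $j$. So flatness of this cokernel is unaffected if $w$ is replaced by $\lambda w$, $\lambda\in\C^*$, or by $jw$, which is a point over the conjugate algebra $\bar A$. This proves Step 1.

\medskip
{\bf Step 2.} Flatness in \eqref{model} depends only on the normal component of $w$. Thus $(\mathcal H^\flat,f)$ is the germ of $\widehat C=H^0(E_Y)\times C$, for a subscheme $C\subset C_f$ with homogeneous ideal. Taking images defines a morphism $(C,0)\to D(X)$. It is bijective on Artinian points, by Propositions \ref{maps} (i) and \ref{image}. So it is an isomorphism.

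\medskip
{\bf Step 3.} {\it $C$ is a quaternionic cone.}

Choose a point in each of the $r$ components of $Y$, and let $e:\mathcal H\to M^r$ be the evaluation at these points. Use the chart of Proposition \ref{maps} (iii) at $g$, and normal coordinates at $e(g)$. Then $e$ is the evaluation of parallel sections, an injective quaternionic linear map. So $e$ identifies a neighborhood of $f$ in $\mathcal H^\flat$ with a locally closed subspace $S\subset M^r$. By Step 1, the germ of $S$ at each of its points is homogeneous and real in the normal coordinates at that point.

Put $p=e(f)$ and $V=T^{1,0}_pM^r$, so that $\widehat C\subset V$. Fix $c\in\widehat C$. For small $t>0$, let $p_t=\Exp_p(tc)\in S$, and let $\Pi_t$ be the parallel transport from $p$ to $p_t$ along the shortest geodesic. Consider the biholomorphic germs
\[
\psi_t:(V,0)\to(V,c),\qquad\psi_t(u)=t^{-1}\Log_p\Exp_{p_t}(t\,\Pi_tu).
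\]
Since $\widehat C$ is homogeneous and $\Pi_t$ is quaternionic linear, $\psi_t\circ\lambda\circ\psi_t^{-1}$ preserves $(\widehat C,c)$ for all $\lambda\in\C^*\cup\{j\}$. As $t\to0$, the map $\psi_t$ converges to $u\mapsto c+u$ with all derivatives. Preserving an ideal modulo a given power of the maximal ideal is a closed condition on jets. By Krull's intersection theorem, the limit maps \eqref{dil} preserve $(\widehat C,c)$. Hence $C$ satisfies the hypothesis of Lemma \ref{criterion}. This proves (i).

\medskip
{\bf Step 4.} Let $w\in C$ be close to $0$, and let $X_w$ be the corresponding fiber. Since $\mathcal K$ is flat over $C$, the sheaf $\calo_{X_w}$ embeds in $F_{w*}\calo_Y$, so $X_w$ is reduced. The support of $\mathcal K$ is closed and contains no component of $X$, so it contains no component of $X_w$. Thus $F_w$ is the normalization of $X_w$, and Lemma \ref{basic} (iii) finishes the proof of (ii).

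If $X$ is smooth, then $\mathcal K=0$ near $f$. So $C=C_f$, and $X\times(C,0)$ embeds as the universal family. Together with Proposition \ref{squares}, this proves (iii). \qed

\begin{corollary}\label{global}
Consider a flat proper family of reduced subspaces of $(M,I)$ over a connected base. If one member is trianalytic, then all are, and their normalizations are isomorphic as hyperk\"ahler manifolds.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, it suffices to show that a limit $X_0$ of trianalytic members is trianalytic. The family is smooth near a smooth point of $X_0$, so the tangent spaces to $X_0\smallsetminus\operatorname{Sing}X_0$ are quaternionic. The singular set has real codimension at least $2$ in each component. By Shiffman's extension theorem \cite{Sh}, each component is analytic for every induced complex structure.
\end{proof}

\section{Trianalytic subvarieties of flat manifolds.}\label{s:tori}

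When $M$ is flat, $Q=0$. By Section \ref{s:douady}, the deformations of $X$ are then those translations of $\tilde X$ by parallel normal fields for which $\mathcal K$ is flat. The components of a union of subtori can be translated independently, and flatness is checked point by point.

\subsection{Incidence conditions}

By an {\bf arrangement} we mean a reduced finite union of quaternionic subspaces.

\begin{lemma}\label{pin}
Let $\Sigma\subset V$ be an arrangement, $V'\neq0$ a quaternionic space, and $p\in V\otimes\gm_A$. Deform the normalization of $(\Sigma\times0)\cup(0\times V')\subset V\times V'$ by moving the last component to $p\times V'$. Then $\mathcal K$ is flat if and only if $p\in\Sigma(A)$.
\end{lemma}

\begin{proof}
Let $\mathcal K_\Sigma$ be the cokernel for the normalization of $\Sigma$. Factor the map defining $\mathcal K$ through $(\calo_\Sigma\otimes A)\oplus\calo_{p\times V'}$. This gives an exact sequence
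\[
0\to A/p^*I(\Sigma)\to\mathcal K\to\mathcal K_\Sigma\otimes A\to0 .
\]
The last term is flat. The first is flat if and only if $p^*I(\Sigma)=0$.
\end{proof}

\begin{example}\label{nodal}
Let $T$ be a hyperk\"ahler torus of real dimension $4$. By Lemma \ref{pin}, the subvarieties
\[
(T\times0\times0)\cup(0\times T\times0)\cup(0\times t\times T)\subset T^3,\qquad t\in T,
\]
form a flat family. Only the member $t=0$ has a triple point.

For an irreducible example, choose $\tau\in T$ of order $3$ and $c\in T$ with $3c=-\tau$. Let $M$ be the quotient of $T^5$ by the free action of order $3$
\[
(a;\,u,v;\,x,y)\mapsto(a+\tau;\,-v,u-v;\,-y,x-y).
\]
Consider the immersions $f_t:T^2\to M$, $f_t(a,b)=(a;\,a-\tau,c;\,b,t)$. Solving the linear equations shows that $f_t$ identifies exactly one pair of points, $(-c,2t)$ and $(\tau-c,-t)$. The two tangent spaces there meet in zero. So $\mathcal K$ is the structure sheaf of a section over the parameter space $T$, and the images $X_t$ form a flat family.

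An isomorphism $X_t\cong X_{t'}$ lifts to an automorphism of $T^2$ whose linear part sends $(\tau,-3t)$ to $\pm(\tau,-3t')$. There are countably many linear parts. Hence each $X_t$ is isomorphic to only countably many of the $X_{t'}$.
\end{example}

\subsection{Quaternionic cones are linear sections of arrangements}

\begin{proposition}\label{section}
Let $C\subset W=\HH^m$ be a rational quaternionic cone. There is a rational arrangement $\Sigma$ in some $V=W\oplus\HH^n$ such that $C=\Sigma\cap W$ as schemes.
\end{proposition}

\begin{proof}
Let $\phi_\nu$ be homogeneous generators of the ideal of $C$, defined over $\Q(\sqrt{-1})$, of degrees $d_\nu$. Introduce a quaternionic variable $x$. For each $\nu$ and each complex monomial $\mu$ of degree $d_\nu-1$ on $W\oplus\HH$, introduce a quaternionic variable $\eta_{\nu\mu}$. Let $V$ be the space of all $(w,x,\eta)$. With $y:\HH\to\C$ the first complex coordinate, put
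\[
\tilde\phi_\nu=\phi_\nu(w)+\sum_\mu y(\eta_{\nu\mu})\,\mu(w,x).
\]
Fix one of the pairs $(P,\gq)$ which define $C$. We shall find a rational arrangement $\Sigma_P$ on which all $\tilde\phi_\nu$ vanish, and with $I(\Sigma_P)|_W\subset\gq$. Since $\tilde\phi_\nu|_W=\phi_\nu$, the union of the $\Sigma_P$ will be the required arrangement.

Fix a rational $x\neq0$. For $z=(w,x,\eta)$, write the points of $P+\HH z$ as $p+sz+t\,jz$, with $s,t\in\C$. The restriction of $\tilde\phi_\nu$ to this subspace is
\[
\phi_\nu(p+sw+tjw)+\sum_\mu\big(s\,y(\eta_{\nu\mu})+t\,y(j\eta_{\nu\mu})\big)\,\mu(p+sw+tjw,\ sx+tjx).
\]
Both terms are forms of degree $d_\nu$ in $(p,s,t)$ lying in the ideal $(s,t)$. Collect their coefficients, for all $\nu$, into a real vector $\varphi(w)+\Lambda(w)\eta$.

The real linear map $\Lambda(w)$ is surjective. Indeed, $x\neq0$, so the monomials $\mu$ span all forms of degree $d_\nu-1$ in $(p,s,t)$. The factor in front of each $\mu$ is an arbitrary linear form in $s,t$. Put
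\[
\eta(w)=-\Lambda^{\mathsf T}(\Lambda\Lambda^{\mathsf T})^{-1}\varphi(w).
\]
This is a real analytic function on $W$, with rational values at rational points. All $\tilde\phi_\nu$ vanish on $L_{w,x}=P+\HH\,(w,x,\eta(w))$.

Suppose that $G\in\C[V]$ vanishes on $L_{w,x}$ for all rational $w$ and $x\neq0$. We claim that $G|_W\in\gq$. By continuity, $G(w,x,\eta(w))=0$ for all $w$. Expand this identity in $w,\bar w$ at the origin, and put $\bar w=0$. The complex coefficients in $\varphi$ and their conjugates become the coefficients of $\phi_\nu(p+sw)$ and of $\overline{\phi_\nu(p+tjw)}$. These are holomorphic polynomials in $w$. They lie in $\gq$, because $\gq$ is generated by a homogeneous real ideal of $\C[W/P]$. So the components of $\eta(w)|_{\bar w=0}$ lie in $\gq\,\C[[w]]$, and therefore $G(w,x,0)\in\gq$. This holds for all rational $x\neq0$, hence also for $x=0$. The claim follows.

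Choose $d$ such that $\gq$ contains all forms of degree $d$ on $W/P$. Let $\Sigma_P$ be a finite union of subspaces $L_{w,x}$ which has the same equations of degree less than $d$ as the union of all of them. The ideal $I(\Sigma_P)$ is generated by forms on $V/P$. Those of degree less than $d$ restrict into $\gq$ by the claim, and the others by the choice of $d$.
\end{proof}

\subsection{The proof of Theorem \ref{converse}}

Take $\Sigma,W\subset V$ as in Proposition \ref{section}, and multiply all three by $\HH$. This replaces $\Sigma\cap W$ by $C\times\C^2$. Let $L_1,\dots,L_r$ be the components of $\Sigma$, and put $L_0=W$. Let $T$ be the quotient of $V$ by the standard lattice, and $T_i\subset T$ the subtorus tangent to $L_i$. All the $T_i$ contain the subtorus $T_*$ coming from the added factor $\HH$.

Choose $n$ so large that, for each $i\geq1$, every coset of the $n$-torsion or of the $(n+1)$-torsion in $T_i$ has a point outside all $T_k$ with $k\geq1$, $k\neq i$. Choose $b\in T_*\smallsetminus0$, and distinct points $c,c'\in T_*\smallsetminus\{0,b,-nb\}$. In $T\times T$, with coordinates $(x,y)$, put
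\begin{gather*}
\Gamma_0=\{x=0\},\qquad\Gamma_1=\{y=nx\},\qquad\Gamma_2=\{y=(n+1)x+b\},\\
X=\Gamma_0\cup\Gamma_1\cup\Gamma_2\cup(T_0\times c')\cup\bigcup_{i\geq1}(T_i\times c).
\end{gather*}
This variety is connected, as $\Gamma_0$ meets every component. The $\Gamma_k$ meet pairwise transversally, in three distinct points, away from the levels $y=c$ and $y=c'$. The role of $\Gamma_1$ and $\Gamma_2$ is to hold the $T_i$ in place, while $\Gamma_0$ moves along their intersection.

Consider translations of the components over $A$. There is a unique translation of $T\times T$ which returns $\Gamma_1$ and $\Gamma_2$ to their places. So, after splitting off a smooth factor $V\times V$, we may assume that these two are fixed. Let $\Gamma_0$ move by $(p,0)$, and let the copy of $T_i$ move by $(a_i,e_i)$, where $a_i$ is taken modulo $L_i$. Assume that $\mathcal K$ is flat.

For each $i\geq0$, the torus $\Gamma_1$ meets the copy of $T_i$ at some point which lies on no other component, and so does $\Gamma_2$. Apply Lemma \ref{pin} at these points, after a linear change of coordinates. We get
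\[
a_i\equiv\frac{e_i}{n}\equiv\frac{e_i}{n+1}\pmod{L_i}.
\]
Hence $a_i=0$ and $e_i\in L_i\otimes\gm_A$.

Next, take a general point $x_0\in T_*$. Near $(x_0,c)$, the variety $X$ satisfies the equations $y=c$. By flatness they lift to equations of $X_A$, which can be written as $y=c+\psi(x)$. Since $X_A$ contains all the $A$-points $(x_0,c+e_i)$ with $i\geq1$, these $e_i$ have a common value $e$. It lies in $L'\otimes\gm_A$, where $L'=L_1\cap\dots\cap L_r$.

Finally, apply Lemma \ref{pin} at $(0,c)$ and at $(0,c')$. Given the previous conditions, flatness at these two points is equivalent to $p\in(\Sigma\cap W)(A)$.

Conversely, suppose that all these conditions hold. Then near every other point of $X$ the deformation is given by a single translation, so $\mathcal K$ is flat there. For example, at the points of $\Gamma_1$ on the level $c$ one translates by $(e/n,e)$. Therefore $D(X)$ is the germ of
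\[
V\times V\times L_0\times L'\times(\Sigma\cap W).
\]
This proves Theorem \ref{converse}. \qed

\section{An obstructed trianalytic K3 surface.}\label{s:k3}

We construct a chain $X\subset Y\subset M$ of moduli spaces, each a fixed component of an automorphism of order $3$ of the next. The surface $X$ moves in $Y$, and $h^0(N)$ jumps along this family. The description of fixed loci by equivariant categories is due to Beckmann and Oberdieck \cite{BO}. The choice of the two group actions was suggested by the symmetries of sigma models on four-dimensional tori \cite{Vo}.

\subsection{Moduli of stable complexes}\label{ss:facts}

We use the following results. Here $T$ is an abelian surface.

\begin{description}
\item[(a)] Each $\theta\in NS(T)\otimes\C$ with ample imaginary part defines a stability condition $\sigma_\theta$ in the distinguished component, with central charge $Z_\theta(\F)=-\int e^{-\theta}\operatorname{ch}\F$. Autoequivalences preserve this component, and its points are determined up to shift by their central charges \cite[Section 15]{Br}.

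\item[(b)] Let $G\cong\Z/3$ act on $T$ faithfully by symplectic group automorphisms preserving $\theta$. Denote by $\Res$ and $\Ind$ the forgetful and induction functors between $D^b_G(T)$ and $D^b(T)$. Then $\sigma_\theta$ induces a stability condition on $D^b_G(T)$, continuous in $\theta$, with central charge $Z_\theta\circ\Res$. An object is semistable if and only if its image under $\Res$ is \cite{MMS}. The category $D^b_G(T)$ is the derived category of the K3 surface resolving $T/G$ \cite{BKR}. The induced stability condition lies in the distinguished component of this K3 surface.\footnote{Apply \cite[Section 6]{BO} to the $G$-Hilbert scheme, for an invariant $\theta$ near the large volume limit. The assertion for all invariant $\theta$ follows by continuity.}

\item[(c)] Fix a stability condition in the distinguished component of a K3 surface. Let $v$ be a primitive class with $v^2\geq0$ and with no strictly semistable objects. The moduli space of stable objects of class $v$ is a projective manifold of $K3^{[n]}$ type, where $2n=v^2+2$. It has an ample class $\ell$, whose degree on a curve $\Delta$ is $\operatorname{Im}\big(-Z(\mathcal U(\calo_\Delta))/Z(v)\big)$. Here $\mathcal U$ is the transform defined by the universal, or normalized quasi-universal, family. If $v^2=0$ and some class pairs with $v$ to $1$, then a universal family exists and $\mathcal U$ is an equivalence \cite[Theorem 1.3 and Sections 6, 7]{BM}. On an abelian surface, such moduli spaces are also smooth and projective \cite{MYY}. In both cases, Mukai's symplectic form is the Yoneda pairing on $\Ext^1(\F,\F)$, followed by the trace isomorphism $\Ext^2(\F,\F)\cong\C$.
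\end{description}

\subsection{The construction}

Let $\zeta=e^{2\pi\sqrt{-1}/3}$, $T=(\C/\Z[\zeta])^2$ and $B=T\times T$. N\'eron--Severi classes on $T$ and $B$ are Hermitian matrices over $\Z[\zeta]$. The Euler characteristic of a line bundle is the determinant of its matrix. If the determinant is non-zero, the cohomology is concentrated in the degree equal to the number of negative eigenvalues. Put
\[
h=\begin{pmatrix}\zeta&0\\0&\bar\zeta\end{pmatrix},\quad
g=\begin{pmatrix}-1&-1\\1&0\end{pmatrix},\quad
q=\begin{pmatrix}2&1\\1&2\end{pmatrix},\quad
a=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and $t=(\zeta-1)/3=(\zeta^2-1)^{-1}$. Scalars will stand for scalar matrices. The groups $H=\langle h\rangle$ and $G=\langle g\rangle$ have order $3$ and act symplectically on $T$. They preserve the classes $\theta=\zeta$ and $\theta'=tq$ respectively. Write $Z=Z_\theta$ and $Z'=Z_{\theta'}$.

Let $\mathcal P$ be the four-dimensional variety of line bundles on $B$ with class
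\[
\mathsf L=\begin{pmatrix}a&1\\1&-1\end{pmatrix}.
\]
The off-diagonal block is unimodular. So each $L\in\mathcal P$ is the kernel of an equivalence $\Phi=\Phi_L:D^b(T)\to D^b(T)$, from the first factor to the second. We have $-1-tq=(\zeta+a)^{-1}$. Hence, for a line bundle $\F$ of class $m$,
\[
Z'(\Phi\F)=-\det\begin{pmatrix}m+a&1\\1&(\zeta+a)^{-1}\end{pmatrix}=-t\det(m-\zeta)=t\,Z(\F).
\]
Line bundles span the numerical Grothendieck group over $\Q$, so $Z'\circ\Phi=tZ$. By (a), $\Phi$ takes $\sigma_\theta$-stable objects to $\sigma_{\theta'}$-stable objects.

For a Chern character $(r,m,s)$, we have $Z=-s+\zeta\operatorname{tr}m-\zeta^2r\in\Z[\zeta]$. If $m$ is $g$-invariant, then its real part is $kq/2$ with $k\in\Z$. In that case $q\cdot m=3k$, and
\begin{equation}\label{integral}
Z'(r,m,s)=-s+k(\zeta-1)+\zeta r\in\Z[\zeta].
\end{equation}
So we have stability conditions on $D^b_H(T)$, $D^b(T)$ and $D^b_G(T)$, defined by $\theta$, $\theta$ and $\theta'$, whose central charges all lie in $\Z[\zeta]$. A semistable object whose central charge is primitive in this lattice is stable.

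Let $v_H$ be the class in $D^b_H(T)$ of the ideal sheaf of a free orbit. Put
\[
v=\Res v_H=(1,0,-3),\qquad v_G=\Ind\Phi v .
\]
Then $Z(v)=4+\zeta$ and $Z'(\Res v_G)=3t(4+\zeta)=2\zeta-5$. Both are primitive. Thus (c) gives smooth projective moduli spaces $X$, $Y$, $M$ for the classes $v_H$, $v$, $v_G$.

The class $v_H$ is isotropic, and its Euler pairing with a free orbit is $1$. So $X$ is a K3 surface, and its universal family gives an equivalence $D^b(X)\cong D^b_H(T)$. We also have
\[
\Phi v=-(4,\,-4-a,\,3),\qquad\Res v_G=-(12,\,-7q,\,9).
\]
By adjunction, $v_G^2$ is the Mukai product of these two vectors, which is $98-72=26$. So $M$ is of $K3^{[14]}$ type. It does not depend on $L\in\mathcal P$.

\begin{proposition}
For each $L\in\mathcal P$, the functor $\Ind\circ\,\Phi_L\circ\Res$ embeds $X$ in $M$. The image $X_L$ is trianalytic for the hyperk\"ahler metric with K\"ahler class $\ell$.
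\end{proposition}

\begin{proof}
By (b), the functors define morphisms $\Res:X\to Y$ and $\Ind\Phi:Y\to M$. We keep only the component of $Y$ which contains the image of $X$.

The differential of the first morphism is the inclusion of $\Ext^1(\F,\F)^H$ in $\Ext^1(\F,\F)$. Two linearizations of a stable object differ by a character of $H$. A non-trivial character changes $v_H$, as one sees from the fiber at the origin. So $X$ embeds as a component of the fixed locus $Y^h$.

Tensoring with a non-trivial character of $G$ defines an automorphism $\tau$ of $M$, which fixes the image of $Y$ pointwise. At the image of $\F\in Y$, the tangent space to $M$ is
\begin{equation}\label{weights}
\bigoplus_{k\in\Z/3}\Ext^1\big(\Phi\F,(g^k)^*\Phi\F\big).
\end{equation}
For a suitable choice of the character, $\tau$ acts on the $k$-th summand by $\zeta^k$. The summand $k=0$ is the tangent space to $Y$. The class $\Phi v$ is not $g$-invariant, so $\Phi\F$ is the only stable summand of class $\Phi v$ in $\Res\Ind\Phi\F$. So $Y$ embeds as a component of $M^\tau$.

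The functor $\Ind\Phi$ respects Yoneda products and is injective on the lines $\Ext^2(\F,\F)$. Hence the symplectic form $\Omega$ of $M$ restricts to Mukai's form of $Y$ times a nowhere vanishing function, which is constant. In particular, $\Omega|_Y$ is non-zero and $h$-invariant. Since $\tau$ is the identity on $Y$, it follows that $\tau^*\Omega=\Omega$.

The formula for $\ell$ in (c) shows that $\ell$ is $\tau$-invariant. Since $Z'\circ\Res\circ\Ind\circ\,\Phi=3tZ$, the restriction $\ell|_Y$ is given by the same formula with central charge $Z$. So $\ell|_Y$ is $h$-invariant.

By uniqueness of the Ricci-flat metric in a K\"ahler class, $\tau$ is an isometry. As it preserves $\Omega$, it is triholomorphic, and $Y$ is trianalytic. The induced metric on $Y$ is then hyperk\"ahler, with $h$-invariant K\"ahler class and symplectic form. The same argument shows that $h$ acts triholomorphically on $Y$. So $X_L$ is trianalytic.
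\end{proof}

\subsection{Sections of the normal bundle}

The group $\Gamma=H\times G$ acts on $B$. For $\gamma\in\Gamma$, put $L_\gamma=\gamma^*L\otimes L^{-1}$. Let $\mathcal V=\bigoplus_\gamma\gamma^*L$ be the $\Gamma$-equivariant bundle induced from $L$.

\begin{lemma}\label{kernel}
Equivariant deformations of $\mathcal V$ induce deformations of $X_L$ in $M$. On tangent spaces, this gives an isomorphism
\[
\bigoplus_{\gamma\in\Gamma}H^1(B,L_\gamma)=\Ext^1_\Gamma(\mathcal V,\mathcal V)\cong H^0(X_L,N).
\]
\end{lemma}

\begin{proof}
The bundle $\mathcal V$ is the kernel of $\Ind\circ\,\Phi\circ\Res$. Convolution with the universal family of $X$ is an equivalence $D^b_\Gamma(B)\to D^b_G(X\times T)$. It takes $\mathcal V$ to the family $\mathcal E$ which defines the embedding $X\to M$. So it takes deformations of $\mathcal V$ to deformations of this family.

The Leray spectral sequence over $X$ gives an exact sequence
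\[
H^1(\calo_X)\to\Ext^1_G(\mathcal E,\mathcal E)\to H^0(TM|_X)\to H^2(\calo_X)\to\Ext^2_G(\mathcal E,\mathcal E).
\]
The first group is zero. The last arrow is injective, by taking traces, since $\mathcal E$ has non-zero rank. Finally, $H^0(TM|_X)=H^0(N)$, because $TM|_X=TX\oplus N$ and $H^0(TX)=0$.
\end{proof}

We now compute the summands. Since $L_{\gamma^{-1}}$ is a pullback of $L_\gamma^{-1}$, it suffices to treat one element of each pair $\gamma^{\pm1}$. The element $\gamma=1$ contributes the four-dimensional space $H^1(B,\calo)$.

For $\gamma=(h,1)$ and $\gamma=(1,g)$, the class $\gamma^\dagger\mathsf L\gamma-\mathsf L$ has a zero diagonal block and invertible off-diagonal blocks. Its signature is $(2,2)$, so $H^1(L_\gamma^{\pm1})=0$.

There remain $\gamma_i=(h^i,g)$, $i=1,2$. Put $\lambda=\zeta^i$, and define $p_i:B\to T$ by $p_i(x,y)=(\lambda+a)x+y$. Multiplying matrices, one finds
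\begin{equation}\label{factor}
p_i\gamma_i=g\,p_i,\qquad
\gamma_i^\dagger\mathsf L\gamma_i-\mathsf L=p_i^\dagger\,\nu\,p_i,\qquad
\nu=1-g^\dagger g=\begin{pmatrix}-1&-1\\-1&0\end{pmatrix}.
\end{equation}
Explicitly, on both sides of the middle identity the two upper blocks are
\[
\begin{pmatrix}0&\lambda-1\\\bar\lambda-1&0\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}\lambda&-\bar\lambda\\\lambda&-1\end{pmatrix}.
\]
The kernel $P_i$ of $p_i$ is a $\gamma_i$-invariant abelian surface, and $B\cong P_i\times T$. By \eqref{factor}, $L_{\gamma_i}$ is the exterior product of
\[
\delta_i(L):=L_{\gamma_i}|_{P_i}\in\Pic^0(P_i)
\]
and a line bundle of class $\nu$. Since $\det\nu=-1$, the K\"unneth formula gives $h^1(L_{\gamma_i}^{\pm1})=1$ if $\delta_i(L)$ is trivial, and $h^1(L_{\gamma_i}^{\pm1})=0$ otherwise. Thus
\begin{equation}\label{jump}
h^0(X_L,N)=4+2\cdot\#\{i:\ \delta_i(L)\text{ is trivial}\}.
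\end{equation}

The intersection $P_1\cap P_2$ is finite, and $\gamma_i-1$ is an isogeny of $P_i$. Hence $(\delta_1,\delta_2):\mathcal P\to\Pic^0(P_1)\times\Pic^0(P_2)$ is a finite \'etale covering. We fix $L$ with $\delta_1(L)$ trivial and $\delta_2(L)$ non-trivial.

\subsection{The proof of Theorem \ref{k3}}

For this $L$, Lemma \ref{kernel} gives
\[
W=H^0(X_L,N)=V\oplus\C u_+\oplus\C u_-,\qquad V=H^1(B,\calo),\quad u_\pm\in H^1\big(L_{\gamma_1^{\pm1}}\big).
\]
By \eqref{weights}, $\tau$ acts on these summands by $1$, $\zeta$ and $\bar\zeta$. By Theorem \ref{main}, $D(X_L)$ is the germ of $C=\{Q=0\}$, and the irreducible components of $C$ are quaternionic subspaces. The map $Q$ is $\tau$-equivariant. We denote its polarization by $Q(\cdot,\cdot)$.

By Lemma \ref{kernel}, the family $X_{L'}$, $L'\in\mathcal P$, embeds the germ $(\mathcal P,L)$ in $C$, with tangent space $V$. By \eqref{jump}, the tangent space to $C$ at a general point of this germ is four-dimensional. So this germ is an irreducible component of $(C,0)$, and therefore coincides with the germ of $V$. In particular, $Q|_V=0$.

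The tangent space to $C$ at $\xi\in V$ is $\ker Q(\xi,\cdot)$. By \eqref{jump}, it equals $W$ along a surface in $V$, and equals $V$ elsewhere. This surface is the linear subspace $V_0=\{\xi\in V:Q(\xi,\cdot)=0\}$. Consequently, each of the maps $\xi\mapsto Q(\xi,u_\pm)$ has kernel exactly $V_0$.

Next, $L_{\gamma_1}=p_1^*\mathcal N$ for a line bundle $\mathcal N$ of class $\nu$, and $u_+$ is pulled back from $H^1(T,\mathcal N)$. The Yoneda square of $u_+$ in $\Ext^2_\Gamma(\mathcal V,\mathcal V)$ is $\gamma_1^*u_+\cup u_+$. By \eqref{factor}, it is pulled back from $H^2(T,g^*\mathcal N\otimes\mathcal N)$. This group is zero, because
\[
g^\dagger\nu g+\nu=\begin{pmatrix}0&-1\\-1&-1\end{pmatrix}
\]
has determinant $-1$. So $u_+$ extends to a second order deformation of $\mathcal V$, and hence of $X_L$. This means that $Q(u_+)=0$. The components of $C$ are quaternionic, so $Q$ vanishes on $\HH u_+$. The vector $ju_+$ has $\tau$-eigenvalue $\bar\zeta$, so $\HH u_+=\C u_+\oplus\C u_-$.

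Altogether,
\[
Q(\xi+s_+u_++s_-u_-)=2s_+Q(\xi,u_+)+2s_-Q(\xi,u_-).
\]
The two terms lie in different eigenspaces of $\tau$. Let $\xi_1,\xi_2$ be coordinates on $V/V_0$. Then the ideal of $C$ is
\[
(\xi_1,\xi_2)\cdot(s_+,s_-)=(\xi_1,\xi_2)\cap(s_+,s_-).
\]
So $C$ is the reduced union of $V$ and $V_0\oplus\HH u_+$, which meet along the plane $V_0$. This proves Theorem \ref{k3}. \qed

\end{document}
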